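\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\p}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\interior}{int}

\begin{document}

\title[A pointwise proof of the explicit function theorem]{A pointwise proof of the explicit function theorem for convex differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

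\begin{abstract}
We give a one-page proof of the explicit function theorem of Kitagawa and McCann. This theorem describes the set where two convex functions with separated subdifferentials agree as the Lipschitz graph of a difference of two partial Legendre transforms. The proof traps the height of the graph between the minimizers of two functions of one variable. It treats one point at a time, so the domain need not be convex. Two assertions of the original statement concern points where nothing is assumed about the functions. We show by example that these require a normalization outside the domain, and prove them under that normalization.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Optimal transport maps for the quadratic cost are gradients of convex functions \cite{Brenier,McCann}. Caffarelli \cite{Caffarelli} showed that they are continuous inside the source when the target is convex and the densities are bounded away from zero and infinity. A disconnected target, on the other hand, can force the map to tear its source apart. Kitagawa and McCann \cite{KM} proved that when a hyperplane separates two pieces of the target, the tear is the graph of a Lipschitz function which is DC, meaning a difference of convex functions. For later work on such discontinuities see Chen and Liu \cite{CL19,CL22} and McCann and Rakshit \cite{MR}.

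The main theorem of \cite{KM} is a statement of convex analysis \cite[Theorem 2.3 and Corollary 2.6]{KM}. Suppose the subgradients of two convex functions $u_+$ and $u_-$ lie on opposite sides of a horizontal slab. Then $u_+-u_-$ is positive above the graph of a DC function $h$, zero on it, and negative below it. Unlike the local implicit function theorems of Clarke \cite{Clarke} and of Vesel\'y and Zaj\'i\v cek \cite{VZ}, this result is global and comes with a formula: $h$ is a difference quotient of the Legendre transform of $\max\{u_+,u_-\}$ in the vertical variable.

The proof in \cite{KM} looks for a zero of $u_+-u_-$ on each vertical line and then compares the other points of the line with that zero. Lines which miss the tear inside the domain are the difficult case. They are handled by a connectedness lemma drawn from the theory of Ma--Trudinger--Wang costs, followed by an asymptotic argument which produces a zero outside the domain. The proof also uses Alberti's projection formula for subdifferentials and the formula for the subdifferential of a maximum.

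The proof given here uses none of these, because it never looks for a zero. The two Legendre transforms which define $h(x')$ are attained at heights $t_a$ and $t_b$, and
\[
t_a\le h(x')\le t_b .
\]
At a point $(x',t)$, a single one-sided derivative shows that $t_b<t$ if $u_+>u_-$, and that $t<t_a$ if $u_+<u_-$. If $u_+=u_-$, then $t_a=t_b=t$. These cases are exhaustive, so the converse implications follow as well. The subdifferential form and the coincidence set form of the theorem come out together.

Several ingredients are borrowed. The formula for $h$, and the fact that the relevant kinks lie on its graph, go back to Zaj\'i\v cek \cite{Zajicek} and Alberti \cite{Alberti}. The closest short argument we know is Haj\l asz's account of Zaj\'i\v cek's proof \cite[Proposition 10]{Hajlasz}, which is essentially our case $u_+=u_-$. It gives one inclusion, but not the reverse inclusion or the description of the two sides. The displayed inequality is the classical bound on the slope of a chord of a convex function, applied to the Legendre transform. Our Lipschitz estimate is the monotonicity argument of \cite{KM}, also used in \cite[Theorem 5.1]{CL19}. Lemma \ref{lem:slopes} is a standard construction; compare \cite[Lemma 4.4]{KM}. What we add is the use of the chord inequality to decide the side of the graph directly, which removes the difficult case above.

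The statement itself needs a word of care. In \cite{KM} the hypothesis is imposed on a set $\Lambda$. However, the description of the three regions is asserted on the closure of $\Lambda$, and the Lipschitz bound is asserted even where the graph has left $\Lambda$. Read literally, these two assertions can fail. Theorem \ref{thm:main} proves all the rest for the given functions. Corollary \ref{cor:global} proves every assertion, these two included, after a normalization which does not change $u_\pm$ on the closure of $\Lambda$. When $\Lambda=\R^n$ no normalization is needed. All numbering and comments refer to the arXiv version of \cite{KM}.

Section \ref{sec:explicit} contains the theorem and its proof. Section \ref{sec:OT} recovers the application to optimal maps, and the appendix gives the counterexamples.

We write $x=(x',x^n)\in\R^{n-1}\times\R$, and $e_n$ for the last coordinate vector. The projection of $A\subset\R^n$ to $\R^{n-1}$ is $A'$. The closure, interior and closed convex hull of $A$ are $A^{\cl}$, $A^{\interior}$ and $\conv A$.

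\section{The ``explicit function theorem'' by comparison of minimizers}\label{sec:explicit}

Convex functions will be lower semicontinuous, with values in $\R\cup\{\infty\}$, and not identically $\infty$. For such a function $f$ we set $\Dom f:=\{f<\infty\}$ and
\begin{gather*}
\p f(x):=\{p\mid f(y)\ge f(x)+\ip{y-x}{p}\ \text{for all } y\},\\
f^*(p):=\sup_x\,[\ip{x}{p}-f(x)].
\end{gather*}
The set $\p f(x)$ depends only on the values of $f$ near $x$. We use one textbook fact \cite[Theorems 10.1 and 23.4]{Rockafellar}: $\p f(x)$ is nonempty and bounded exactly when $x\in(\Dom f)^{\interior}$, and in that case $f$ is continuous at $x$ and
\begin{equation}\label{eq:dirder}
\lim_{s\searrow0}\frac{f(x+sv)-f(x)}{s}=\max_{p\in\p f(x)}\ip{v}{p}\qquad\text{for all }v\in\R^n.
\end{equation}

\begin{defin}[Strong separation]\label{def:sep}
Nonempty compact sets $K_+,K_-\subset\R^n$ are \emph{strongly separated by $\{p^n=a_0\}$ with spacing $d_0>0$} if
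\[
K_+\subset\{p^n>a_0+d_0\},\qquad K_-\subset\{p^n<a_0-d_0\}.
\]
We let $\Theta\in[0,\pi/2)$ be the largest angle between $e_n$ and a vector of $K_+-K_-$, so that
\begin{equation}\label{eq:theta}
\tan\Theta=\max_{p\in K_+,\ q\in K_-}\frac{|p'-q'|}{p^n-q^n}\le\frac{\diam(K_+'\cup K_-')}{2d_0}.
\end{equation}
\end{defin}

\begin{thm}[DC tears over arbitrary sets]\label{thm:main}
Let $K_\pm$ be as in Definition \ref{def:sep}. Let $u_\pm$ be convex functions and $\Lambda\subset\R^n$ any nonempty set such that
\begin{equation}\label{H}\tag{H}
\p u_\pm(x)\cap K_\pm\ne\emptyset\quad\text{and}\quad\p u_\pm(x)\subset\conv K_\pm\qquad\text{for all }x\in\Lambda.
\end{equation}
Put $u:=\max\{u_+,u_-\}$ and $u_{x'}(t):=u(x',t)$, and define
\begin{gather*}
h^\pm(x'):=-\frac{u_{x'}^*(a_0\mp d_0)}{2d_0},\qquad h:=h^+-h^-,\\
\Sigma:=\{x\in\Lambda\mid\p u(x)\text{ meets both }K_+\text{ and }K_-\},\\
C_\pm:=\{x\in\Lambda\mid\p u(x)\cap K_\mp=\emptyset\}.
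\end{gather*}
\begin{enumerate}[\rm(i)]
\item The functions $h^\pm$ are convex and lower semicontinuous on $\R^{n-1}$, and finite on the convex set $(\Dom u)'\supset\Lambda'$. Thus $h$ is DC on that set.
\item The following identities hold:
\begin{align*}
C_+&=\{x\in\Lambda\mid u_+(x)>u_-(x)\}=\{x\in\Lambda\mid x^n>h(x')\},\\
C_-&=\{x\in\Lambda\mid u_+(x)<u_-(x)\}=\{x\in\Lambda\mid x^n<h(x')\},\\
\Sigma&=\{x\in\Lambda\mid u_+(x)=u_-(x)\}=\{x\in\Lambda\mid x^n=h(x')\}.
\end{align*}
\item For all $x',y'\in\Sigma'$ we have $|h(x')-h(y')|\le|x'-y'|\tan\Theta$.
\end{enumerate}
\end{thm}

\begin{rmk}[The original hypothesis]\label{rmk:hyp}
In \cite{KM} the set $\Lambda\subset\Dom u$ is convex, and $\p u_\pm(x)\subset K_\pm$ for $x\in\Lambda$. These subdifferentials are tacitly nonempty, as they must be (Example \ref{ex:empty}), so \eqref{H} holds. Nonemptiness is automatic as soon as $\Lambda$ contains a point $z\in(\Dom u)^{\interior}$. Indeed, for $x\in\Lambda$ there are subgradients of $u_\pm$ at every point of the segment $[z,x)$. They lie in the compact set $K_\pm$, so they accumulate at a subgradient at $x$.

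In \cite{KM} the functions $h^\pm$ are also set equal to $\infty$ outside the closed convex set $(\Lambda')^{\cl}$. This preserves their convexity and lower semicontinuity, and affects nothing else.
\end{rmk}

To reach points outside $\Lambda$, we discard the affine minorants of $u_\pm$ whose slopes are not in $K_\pm$.

\begin{lem}[Restricting slopes]\label{lem:slopes}
Let $f$ be convex, and let $K$ be a compact set containing some subgradient of $f$. Then
\[
f_K(x):=\max_{p\in K}\,[\ip{x}{p}-f^*(p)]
\]
is a finite convex function with $f_K\le f$. For every $x\in\R^n$, the set $\p f_K(x)$ meets $K$ and lies in $\conv K$. If $\p f(x)$ meets $K$, then $f_K(x)=f(x)$ and $\p f(x)\cap K\subset\p f_K(x)\subset\p f(x)$.
\end{lem}

\begin{proof}
The function $f^*>-\infty$ is lower semicontinuous and is finite at each subgradient of $f$. So the maximum is attained and finite, and any maximizer belongs to $\p f_K(x)$. If $q\in\p f_K(x)$, then for all $v$
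\[
\ip{v}{q}\le f_K(x+v)-f_K(x)\le\max_{p\in K}\ip{v}{p},
\]
whence $q\in\conv K$. Finally, $\ip{\cdot}{p}-f^*(p)\le f_K\le f$ for each $p\in K$, with equality throughout at $x$ when $p\in\p f(x)$. This gives the last assertion.
\end{proof}

\begin{cor}[Global explicit function theorem]\label{cor:global}
In Theorem \ref{thm:main}, replace $u_\pm$ by $(u_\pm)_{K_\pm}$. This leaves $u_\pm$ unchanged on $\Lambda^{\cl}$. After the replacement, $h^\pm$ are finite convex functions on all of $\R^{n-1}$,
\[
\Lip(h)\le\tan\Theta\le\frac{\diam(K_+'\cup K_-')}{2d_0}\qquad\text{on }\R^{n-1},
\]
and the identities {\rm(ii)} hold with $\Lambda^{\cl}$, or even $\R^n$, in place of $\Lambda$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:slopes}, the new functions are continuous, lie below the old ones, and agree with them on $\Lambda$. Lower semicontinuity of the old functions extends the agreement to $\Lambda^{\cl}$. The new functions satisfy \eqref{H} on $\R^n$, so Theorem \ref{thm:main} applies with $\Lambda=\R^n$. In that case (ii) gives $\Sigma'=\R^{n-1}$, so (iii) is a global bound.
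\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $a:=a_0-d_0$ and $b:=a_0+d_0$. For $c\in\{a,b\}$ let
\begin{equation}\label{eq:g}
g_c(x'):=\inf_{s\in\R}\,[u(x',s)-cs]=-u^*_{x'}(c).
\end{equation}
Then $h^+=g_a/(b-a)$ and $h^-=g_b/(b-a)$.

\smallskip
(i) By \eqref{H}, $u$ has one affine minorant with slope in $K_+$ and another with slope in $K_-$. Using the first for $s\ge0$ and the second for $s\le0$, we find $\varepsilon,C>0$ such that
\[
u(x',s)-cs\ge\varepsilon|s|-C(1+|x'|).
\]
As $u$ is lower semicontinuous, the infimum \eqref{eq:g} is attained, and it is finite when $x'\in(\Dom u)'$. Along a convergent sequence in $\{g_c\le M\}$ the minimizers stay bounded, so this set is closed. Lastly, $g_c$ is convex, being the infimum in one variable of a jointly convex function.

\smallskip
(ii) Fix $x=(x',t)\in\Lambda$, and let $t_a$ and $t_b$ attain $g_a(x')$ and $g_b(x')$. Testing each infimum with the minimizer of the other gives
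\[
g_a(x')\le g_b(x')+(b-a)t_b,\qquad g_b(x')\le g_a(x')-(b-a)t_a,
\]
that is,
\begin{equation}\label{eq:trap}
t_a\le h(x')\le t_b .
\end{equation}
By \eqref{H}, the sets $\p u_\pm(x)$ are nonempty and bounded. Hence $u_\pm$ are continuous at $x$ and satisfy \eqref{eq:dirder} there.

\emph{Suppose $u_+(x)>u_-(x)$.} Then $u=u_+$ near $x$, so $\p u(x)=\p u_+(x)$ meets $K_+$ and misses $K_-$. By \eqref{eq:dirder} with $v=-e_n$, the left derivative of $u_{x'}$ at $t$ is $\min\{p^n\mid p\in\p u_+(x)\}>b$. The convex function $s\mapsto u(x',s)-bs$ therefore has its minimizers strictly to the left of $t$. Thus $h(x')\le t_b<t$.

\emph{Suppose $u_+(x)<u_-(x)$.} Symmetrically, $\p u(x)$ meets $K_-$ and misses $K_+$, and the right derivative of $u_{x'}$ at $t$ is less than $a$. Thus $t<t_a\le h(x')$.

\emph{Suppose $u_+(x)=u_-(x)$.} Since $u\ge u_\pm$ with equality at $x$, the set $\p u(x)$ contains both $\p u_\pm(x)$, so it meets both $K_\pm$. Hence $u_{x'}$ has at $t$ one subgradient greater than $b$ and another less than $a$. This makes $t$ the only minimizer in \eqref{eq:g} for both values of $c$, and \eqref{eq:trap} gives $h(x')=t$.

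The three suppositions are exhaustive. Their conclusions about $\p u(x)$ are mutually exclusive, and so are their conclusions about $h(x')$. This proves (ii).

\smallskip
(iii) Given $x,y\in\Sigma$, choose $p\in\p u(x)\cap K_+$ and $q\in\p u(y)\cap K_-$. Adding the two subgradient inequalities gives $\ip{y-x}{p-q}\le0$. By (ii) and \eqref{eq:theta},
\[
h(y')-h(x')=y^n-x^n\le\frac{|p'-q'|}{p^n-q^n}\,|x'-y'|\le|x'-y'|\tan\Theta .
\]
Exchanging $x$ and $y$ completes the proof.
\end{proof}

\begin{rmk}[The original conclusions]
Corollary \ref{cor:global} contains every conclusion of \cite[Theorem 2.3 and Corollary 2.6]{KM}, with the same formula and constants. (Here $x'$ ranges over $(\Lambda')^{\cl}$, as in the second of those statements.) By (ii), the normalization moves neither the three regions inside $\Lambda$ nor the values of $h$ on $\Sigma'$.

For closed $\Lambda$, the case to which the proof in \cite{KM} reduces, Theorem \ref{thm:main} gives all these conclusions without normalization, except for the Lipschitz bound off $\Sigma'$. If $\Lambda$ is also a union of vertical lines, then $\Sigma'=\Lambda'$ and there is no exception.
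\end{rmk}

\section{Application to optimal transport}\label{sec:OT}

Let $\mu$ and $\nu$ be compactly supported probability measures on $\R^n$, with $\mu$ absolutely continuous. By \cite{Brenier,McCann} there is a convex function $\varphi$, differentiable $\mu$-a.e., whose gradient pushes $\mu$ forward to $\nu$. This gradient is the optimal map for the quadratic cost. The description of its tear in \cite[Proposition 5.1]{KM} now follows quickly.

\begin{prop}[Separated targets produce a DC tear]
Suppose $\spt\nu=K_+\cup K_-$ with $K_\pm$ as in Definition \ref{def:sep}. Then there are a finite convex function $u$, with $\nabla u=\nabla\varphi$ $\mu$-a.e., and a DC function $h$ on $\R^{n-1}$, with $\Lip(h)\le\tan\Theta$, such that the following holds. The function $u$ is not differentiable at any point of the graph of $h$. Wherever $\nabla u$ exists, it lies in $K_+$ above the graph and in $K_-$ below it.
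\end{prop}

\begin{proof}
Each of $K_\pm$ has positive $\nu$ measure, so it contains a gradient of $\varphi$. Set $u_\pm:=\varphi_{K_\pm}$, so that $u=\max\{u_+,u_-\}=\varphi_{\spt\nu}$. For $\mu$-a.e.\ $x$ we have $\p\varphi(x)=\{\nabla\varphi(x)\}\subset\spt\nu$, and then Lemma \ref{lem:slopes} gives $\p u(x)=\{\nabla\varphi(x)\}$. The same lemma shows that \eqref{H} holds on $\R^n$ and that $\p u(x)$ always meets $\spt\nu$. Now apply Theorem \ref{thm:main} with $\Lambda=\R^n$.
\end{proof}

\appendix
\section{Failure of the conclusions where nothing is assumed}

In each example $n=2$, points are written $(s,t)$, and $a_0=0$, $d_0=1$. The set $\Lambda\subset\Dom u$ is convex and $\p u_\pm(x)\subset K_\pm$ for all $x\in\Lambda$, as required in \cite{KM}. The first two examples show that the normalization in Corollary \ref{cor:global} cannot be omitted.

\begin{ex}[The Lipschitz bound off the tear]
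Take
\[
u_+=\max\{3t,\ 2t+s-1\},\qquad u_-=-2t,\qquad\Lambda=\{t\ge s\}.
\]
Near $\Lambda$ we have $u_+=3t$, so we may choose $K_+=\{(0,3)\}$ and $K_-=\{(0,-2)\}$. Then $\Theta=0$. To compute $h$, add the point $(1,2)$ to $K_+$. This does not affect $h$, and it makes \eqref{H} hold on $\R^2$. By Theorem \ref{thm:main}(ii), $t=h(s)$ solves $u_+=u_-$, so
\[
h(s)=\min\{0,(1-s)/4\}.
\]
This function is constant on $\Sigma'=(-\infty,0]$, but not on $\Lambda'=\R$.
\end{ex}

\begin{ex}[The three regions on the boundary]
Take
\[
u_+=1+\max\{2t,-t\},\qquad u_-=-2t,\qquad\Lambda=\{t>0\},
\]
and $K_\pm=\{(0,\pm2)\}$. Both $u+t$ and $u-t$ have minimum $1$ on each vertical line, so $h\equiv0$. The origin lies in $\Lambda^{\cl}$ and on the graph of $h$. Yet $u_+>u_-$ there, and $\p u(0,0)=\{0\}\times[-1,2]$ misses $K_-$.
\end{ex}

\begin{ex}[Empty subdifferentials]\label{ex:empty}
Let $u_\pm=-\sqrt t$ for $t\ge0$ and $u_\pm=\infty$ for $t<0$, and take $\Lambda=\{t=0\}$. All subdifferentials on $\Lambda$ are empty, so the inclusions hold for any $K_\pm$. But then $C_+=C_-=\Lambda$, and these sets cannot lie on opposite sides of a graph.
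\end{ex}

\end{document}
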